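# Rectifiers and χ-data for all supercuspidal representations of GL<sub>n</sub>

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $F$ be a non-Archimedean local field of residual characteristic $p$. Every supercuspidal representation of $\mathrm{GL}_n(F)$ is obtained, by an explicit operation on types, from a totally wild supercuspidal representation of $\mathrm{GL}_N(E)$, where $E/F$ is tamely ramified and $N$ is a power of $p$. This operation matches induction of Langlands parameters after a twist by a character of $E^\times$, the rectifier. For $N=1$, Tam expressed the rectifier by Langlands–Shelstad χ-data. For $N>1$, Bushnell and Henniart determined it in general only up to an unramified factor. We prove two results, with no restriction on $n$, $p$ or the characteristic of $F$.

1. For cyclic subextensions of $E/F$ of prime degree, we give the automorphic induction character identity with no undetermined constant.
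2. We determine the rectifier of every supercuspidal representation. It is the $N$-th power of a product of explicit χ-data.

## 1. Introduction

### 1.1 Historical background

Let the residue field $\mathbf k_F$ have $q$ elements. Write $\sigma(\pi)$ for the Langlands parameter of an irreducible supercuspidal representation $\pi$ of $G=\mathrm{GL}_n(F)$. Bushnell and Kutzko [BK93] constructed every such $\pi$ from a type, and one would like to read $\sigma(\pi)$ from that type.

An essentially tame $\pi$ comes from a character $\xi$ of a tame extension $E/F$ of degree $n$. Bushnell and Henniart [BH05a, BH05b, BH10] proved that $\sigma(\pi)=\mathrm{Ind}_{E/F}(\mu^{-1}\xi)$ and computed the rectifier $\mu$. Tam [Tam12, Theorem 9.1] showed that $\mu$ is a product of restrictions of χ-data in the sense of [LS87]. He also compared normalizations of the automorphic induction identity, as Hiraga and Ichino [HI12] did for all cyclic extensions in characteristic zero.

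Tam's theorem has since been extended to inner forms [Tam15] and used to identify Kaletha's correspondence [Kal19] with the classical one [OT21, Tok23]. Cotner and Feng [CF26] compare Kaletha's parameters with those of Fargues and Scholze. All these comparisons concern representations attached to tame tori.

When $p\mid n$ there are other supercuspidals. In general $\sigma(\pi)$ is induced from a representation of $W_E$, with $E/F$ tame, that stays irreducible on wild inertia. Such a representation, and the corresponding supercuspidal, is called *totally wild*.

Taking the totally wild correspondence as given, Bushnell and Henniart [BH14] described the general correspondence up to a tame "discrepancy character". They found this character on units, and hence up to an unramified factor of bounded order. Two obstacles remained [BH14, Introduction, §§10–11]:

- For ramified cyclic steps in $E/F$, their formula contains an induction constant that is not evaluated in general.
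- For the non-Galois step, their method gives no information on the remaining factor.

We remove both.

### 1.2 Main results

To a supercuspidal $\pi$, built from a simple stratum with element $\beta$, we attach the following data in Sections 2 and 3.

1. A tame extension $E/F$ and a power $N$ of $p$, with $n=N[E:F]$.
2. A totally wild supercuspidal $\pi_E$ of $\mathrm{GL}_N(E)$. As in [BH14], it is defined through the Glauberman correspondence. We normalize it so that $N=1$ gives the parametrization of [BH05a]. We do not use the Comparison Theorem of [BH14], and do not need to match its normalization.
3. For each non-trivial double coset $g\in W_E\backslash W_F/W_E$, a member $\chi_g$ of a set of tame χ-data. It depends only on the dimension $d_g$ of a root component of $J^1/H^1$ and, for at most one $g$, on a Gauss sum and a resultant formed from $\beta$. The formulas are in §3.3.

The first result, Theorem 6.2, is the exact character identity for automorphic induction along any cyclic subextension of $E/F$ of prime degree. The second is the following.

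**Theorem 1.1.** *For every irreducible supercuspidal representation $\pi$ of $\mathrm{GL}_n(F)$,*
$$\sigma(\pi)\cong \mathrm{Ind}_{E/F}\big(\mu^{-1}\otimes\sigma(\pi_E)\big),\qquad\text{where}\quad \mu=\prod_{g}\chi_g^{\,N}\big|_{E^\times}.$$

For $N=1$ this is Tam's factorization. In all cases $\mu^4=1$. If $p=2$ and $\pi$ is not essentially tame, then $\mu=1$.

As in [BH14], the totally wild parameter $\sigma(\pi_E)$ is not itself made explicit. The non-Galois step uses a theorem from Feng's preprint [Fen23], stated in §7.2. Without it, our proof gives Theorem 1.1 exactly when $E/F$ is a tower of cyclic extensions, and up to an unramified character of order dividing $N$ in general.

### 1.3 Outline of the article

Sections 2 and 3 set up the objects. Section 4 descends characters to the centralizer of a tame element $s$. Descent of this kind is familiar from [AS09, BH10, BH14]. Here we use it at all non-central $s$ at once, which by induction forces the value of the induction constant except in two quadratic cases. Section 5 supplies the Whittaker normalization needed for those cases, and Section 6 proves the first result. Section 7 treats non-Galois extensions by a congruence modulo $\ell$ and completes the proof of Theorem 1.1.

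## 2. Basic setup

Fix a character $\psi_F$ of $F$ that is trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$. For $L/F$ tame, put $\psi_L=\psi_F\circ\mathrm{tr}_{L/F}$. For $p$ odd, put
$$\mathfrak n(\psi_L)=|\mathbf k_L|^{-1/2}\sum_{y\in\mathbf k_L}\psi_L(y^2).$$
For a finite cyclic group $\mathbf u$, let $\big(\frac{\cdot}{\mathbf u}\big)$ be the character whose kernel is the group of squares.

### 2.1 Simple characters

A supercuspidal of $G$ contains a simple character $\theta$, attached to a simple stratum with order $\mathfrak a$ and element $\beta$. In level zero we take $\beta=0$ and $\theta=1$. Put $P_0=F[\beta]$ and $m=n/[P_0:F]$. We have the usual groups $H^1\subset J^1\subset J\subset\mathbf J=P_0^\times J$.

Choose $P/P_0$ unramified of degree $m$ with $P^\times\subset\mathbf J$, and identify $G$ with $\mathrm{Aut}_F(P)$. Then $\Sigma=\mathrm{Gal}(P/P_0)$ is a subgroup of $J$. Let $E/F$ be the maximal tame subextension of $P/F$, with ramification index $e$ and residue degree $f$. Put $N=[P:E]$. The group $\Sigma$ acts faithfully on $E$.

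For $F\subset L\subset E$, put $G_L=\mathrm{Aut}_L(P)$. A subscript $L$ denotes intersection with, or restriction to, $G_L$. Put $m_L=|\Sigma_L|$. We use the following known facts.

**(S1)** [BH96, §7; BH14, §§2, 5] The groups $H^1_L,J^1_L,J_L,\mathbf J_L$ are those attached to $\beta$ over $L$, and $J_L/J_L^1\cong\mathrm{GL}_{m_L}(\mathbf k_{P_0L})$. The character $\theta_L$ is simple, and its endo-class $\mathrm{cl}(\theta_L)$ is an $L/F$-lift of $\mathrm{cl}(\theta)$.

**(S2)** [BH96, §9] The $L/F$-lifts of $\mathrm{cl}(\theta)$ correspond bijectively to the simple factors of $L\otimes_FP_0$. So for an $F$-embedding $\iota:L\to E$, we have $\iota^*\mathrm{cl}(\theta_{\iota L})=\mathrm{cl}(\theta_L)$ only if $\iota$ comes from $\Sigma$.

**(S3)** [BK93, §§5, 6, 8; BH14, §§3, 4] Let $\eta_L$ be the irreducible representation of $J^1_L$ containing $\theta_L$. A *wide extension* of $\eta_L$ is a representation $\tilde\eta_L$ of $\mathbf J_L$ whose restriction to $J_L$ is a β-extension. Wide extensions form a torsor under the characters $\phi\circ\det_{P_0L}$ of $\mathbf J_L/J_L^1$, with $\phi$ tame.

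Let $\xi$ be a tame character of $E^\times$ that is $\Sigma_L$-regular. Let $\lambda_{L,\xi}$ be the representation of $\mathbf J_L/J^1_L$ that is cuspidal on $J_L/J^1_L$ with Green parameter $\xi\circ N_{P/E}$, and on which $P_0^\times$ acts by $\xi\circ N_{P/E}$. For fixed $\tilde\eta_L$, the map
$$\xi\longmapsto \pi_L(\xi)=\text{c-Ind}_{\mathbf J_L}^{G_L}(\tilde\eta_L\otimes\lambda_{L,\xi})$$
is a bijection from regular $\Sigma_L$-orbits to the supercuspidals of $G_L$ of endo-class $\mathrm{cl}(\theta_L)$. The $\theta_L$-isotypic subspace of $\pi_L(\xi)$ is $\tilde\eta_L\otimes\lambda_{L,\xi}$.

**(S4)** [BH14, Introduction, §7] Let $K/F$ be tame and $\tau$ a supercuspidal over $K$. Each irreducible component of $\mathrm{Ind}_{K/F}\sigma(\tau)$ is $\sigma(\pi)$ for a supercuspidal $\pi$ whose endo-class lifts to that of $\tau$. Also, if $\pi$ has $m=1$, then $\sigma(\pi)$ is multiplicity free on wild inertia.

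### 2.2 Root systems

Fix a prime element $\varpi_F$. Let $C\subset E^\times$ be generated by the roots of unity of order prime to $p$ and a prime element $\varpi$ such that $\varpi^e/\varpi_F$ is one of them. Put $C_F=C\cap F$ and $\Psi=C/C_F$. Then
$$E^\times=C\times U^1_E,\qquad |\Psi|=e\,\frac{q^f-1}{q-1}.$$

Let $\mathcal D$ be the set of non-trivial double cosets in $W_E\backslash W_F/W_E$. We denote them by representatives $g$, and write $\mathcal D/\pm$ for the quotient identifying $g$ with $g^{-1}$. We say that $g$ *moves* $L$ if $g\notin W_L$. The field $E_g=E\cdot{}^gE$ is unramified over $E$, and $v$ denotes its normalized valuation.

Call $g$ *symmetric* if $g$ and $g^{-1}$ define the same double coset. Then $E_g$ has an involution $y\mapsto\bar y$ exchanging $x$ and ${}^gx$ for $x\in E$. Let $E_{\pm g}$ be its fixed field, and $\delta_g$ the quadratic character of $E_{\pm g}^\times$ attached to $E_g$.

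The extension $E_g/E_{\pm g}$ is unramified except for one element $g_0$, which exists exactly when $e$ is even. It is the automorphism of $E$ that fixes the roots of unity in $C$ and sends $\varpi$ to $-\varpi$.

Let $F\subset M\subset E$, let $h\in\mathrm{End}_M(P)$, and let $i,j$ be $F$-embeddings of $M$ in $\bar F$. Put
$$R_{ij}(h)=\prod(\alpha-\alpha'),$$
where $\alpha$ and $\alpha'$ run over the roots of the images under $i$ and $j$ of the characteristic polynomial of $h$. For $M=E$ we write $R_g=R_{1,g}$. For $M=K$ quadratic over $F$, with conjugation $\gamma$, we write $R_K=R_{1,\gamma}$.

### 2.3 Automorphic induction

Let $K\subset E$ be cyclic of prime degree over $F$, and let $\kappa$ be a character of $F^\times$ with kernel $N_{K/F}K^\times$. Then $\kappa\circ\det$ is trivial on $\mathbf J$. For $\pi=\text{c-Ind}_{\mathbf J}^G\Lambda$, multiplication of functions by $\kappa\circ\det$ intertwines $\pi$ with its twist. The resulting twisted character, at elliptic regular $h$, is the finite sum [BH10, (1.4.1)]
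$$\Theta^\kappa_\pi(h)=\sum_{y\in\mathbf J\backslash G}\kappa(\det y)\,\mathrm{tr}\,\Lambda(yhy^{-1}).\tag{2.1}$$
Here $\mathrm{tr}\,\Lambda$ is extended by zero. With $\kappa=1$ the formula gives the character $\Theta_\pi$.

Let $\tau$ be a supercuspidal of $G_K$ with distinct Galois conjugates, and let $\sigma(\pi)=\mathrm{Ind}_{K/F}\sigma(\tau)$. By [HH95, HL11] there is a constant $c\neq0$ such that
$$\Theta^\kappa_\pi(h)=c\,\frac{\Delta^2(h)}{\Delta^1(h)}\sum_{\gamma\in\mathrm{Gal}(K/F)}\Theta_{\tau^\gamma}(h)\tag{2.2}$$
for all $h\in G_K$ that are elliptic regular in $G$. Every $\kappa$-stable supercuspidal arises in this way.

The factor $\Delta^1=\Delta^1_{K/F}$ is $|D_G/D_{G_K}|^{1/2}$, where $D$ is the Weyl discriminant. The factor $\Delta^2$ is $\kappa$ of a constant times a product of resultants. If $[K:F]$ is odd, that product is a norm up to sign, so $\Delta^2$ is constant. If $[K:F]=2$, then
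$$\Delta^2(h)/\Delta^2(h')=\kappa\big(R_K(h)/R_K(h')\big).$$

## 3. Finite symplectic modules and χ-data

We construct compatible wide extensions over all intermediate fields, and then define the χ-data.

### 3.1 The t-factors

Write $J^1=1+\mathfrak J^1$, $H^1=1+\mathfrak H^1$ and $V=J^1/H^1\cong\mathfrak J^1/\mathfrak H^1$. The algebra $\mathrm{End}_F(P)$ is a module over $E\otimes_FE=E\times\prod_{g\in\mathcal D}E_g$.

The order generated by $\mathfrak o_E$ and the elements $s\otimes s^{-1}$, $s\in C$, is a quotient of $\mathfrak o_E[\Psi]$. It is maximal because $p\nmid|\Psi|$. It preserves $\mathfrak J^1$ and $\mathfrak H^1$, and $\mathfrak p_E\mathfrak J^1\subset\mathfrak H^1$. Hence
$$V=J^1_E/H^1_E\ \oplus\ \bigoplus_{g\in\mathcal D}V_g,$$
where $V_g$ is a $\mathbf k_{E_g}$-vector space on which $s\in C$ acts by $s/{}^gs$. Put
$$d_g=\dim_{\mathbf k_{E_g}}V_g .$$

The non-degenerate commutator pairing on $V$ is induced by $\psi_F(\mathrm{tr}\,\beta(yz-zy))$ [BK93, §3.4]. As $\beta$ commutes with $E$, the space $V_g$ pairs only with $V_{g^{-1}}$. So $d_g=d_{g^{-1}}$. Also $d_{g_0}$ is even, since the pairing on $V_{g_0}$ comes from an alternating $\mathbf k_E$-bilinear form.

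Let $X_g$ be the inverse image of $V_g+V_{g^{-1}}$ in $J^1/\ker\theta$, and $\eta_g$ its Heisenberg representation. Then
$$\eta_L\cong\eta_E\otimes\bigotimes_{g\in\mathcal D/\pm,\ g\in W_L}\eta_g .$$
The group $\mathbf J_E$ acts on $X_g$ through
$$\mathcal T=\mathbf J_E/C_FJ^1_E=P^\times/C_FU^1_P=\Psi\times\mathcal T_p,$$
where $\mathcal T_p$ is cyclic of order $N$.

If $g\ne g_0$ is symmetric, let $\mathbf u_g$ be the kernel of the norm $\mathbf k_{E_g}^\times\to\mathbf k_{E_{\pm g}}^\times$, and put $\epsilon_g=-1$. Otherwise put $\mathbf u_g=\mathbf k_{E_g}^\times$ and $\epsilon_g=1$. Put $d'_g=d_g$, except that $d'_{g_0}=d_{g_0}/2$. For $s\in\Psi$ with ${}^gs\neq s$, define
$$t_g(s)=\Big(\epsilon_g\Big(\frac{s/{}^gs}{\mathbf u_g}\Big)\Big)^{d'_g}.$$

**Lemma 3.1.** *There is a unique representation $\omega_g$ of $\mathcal T$ on the space of $\eta_g$ that implements the action on $X_g$, is trivial on $\{s\in\Psi:{}^gs=s\}$, and satisfies*
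$$\mathrm{tr}\,\omega_g(su)=t_g(s)\qquad(s\in\Psi,\ {}^gs\ne s,\ u\in\mathcal T_p).$$
*Its determinant is trivial on $\Psi$.*

For $N=1$ these are the classical symplectic signs [Gér77, BF83].

*Proof.* Let $A\subset\mathbf u_g$ be the image of $s\mapsto s/{}^gs$. The group $A\times\mathcal T_p$ is cyclic, so an implementing representation $\omega$ of it exists and is unique up to a character. Since $\dim\eta_g$ is a power of $p$, we can arrange $\det\omega|_A=1$. This determines $\omega|_A$, whose character is therefore rational.

Each $s\neq1$ in $A$ acts without non-zero fixed vectors on $V_g+V_{g^{-1}}$, so $|\mathrm{tr}\,\omega(s)|^2=1$. The multiplicities $n_\chi$ of the characters of $A$ in $\omega$ thus satisfy
$$\sum_{\{\chi,\chi'\}}(n_\chi-n_{\chi'})^2=|A|-1.$$
This forces $\omega|_A=b\cdot\mathrm{Reg}+\epsilon\chi$ for an integer $b$, a sign $\epsilon$ and a character $\chi$.

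We have $\dim\eta_g=(|\mathbf u_g|+\epsilon_g)^{d'_g}$. So $\epsilon=\epsilon_g^{d'_g}$: this is forced if $|A|>2$, and can be arranged if $|A|=2$. The determinant condition gives $\chi=(\det\mathrm{Reg})^b$. For $p$ odd, $b\equiv d'_g|\mathbf u_g|/|A|\pmod 2$, so $\chi=\big(\frac{\cdot}{\mathbf u_g}\big)^{d'_g}$. For $p=2$ both characters are trivial. Thus $\mathrm{tr}\,\omega(s)=t_g(s)$.

Apply the Glauberman correspondence [Isa76, 13.1, 13.6] to $\langle s\rangle$ acting on the $p$-group $X_g\rtimes\mathcal T_p$. It shows that $u\mapsto\mathrm{tr}\,\omega(su)/t_g(s)$ is a character of $\mathcal T_p$. By transitivity of the correspondence, this character does not depend on $s\ne1$. We twist it away. Uniqueness holds because the elements $su$ with $s\neq1$ generate $A\times\mathcal T_p$. ∎

### 3.2 Supercuspidal representations

By Schur's lemma, a wide extension $\tilde\eta_L$ determines an extension $\tilde\eta_E$ of $\eta_E$ through
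$$\tilde\eta_L|_{\mathbf J_E}=\tilde\eta_E\otimes\bigotimes_{g\in\mathcal D/\pm,\ g\in W_L}\omega_g.\tag{3.1}$$
The group $\Sigma_L\subset\mathbf J_L$ permutes the $\omega_g$, so $\tilde\eta_E$ is $\Sigma_L$-invariant. The wide extensions of $\eta_L$ and the $\Sigma_L$-invariant extensions of $\eta_E$ are both torsors under the $\Sigma_L$-invariant tame characters of $P^\times$. So (3.1) is a bijection between them.

Fix a wide extension $\tilde\eta_F$. It determines $\tilde\eta_E$, and hence every $\tilde\eta_L$. We use these to define $\pi_L(\xi)$ for all $L$ and all $\Sigma$-regular $\xi$. **The representation attached to $\pi=\pi_F(\xi)$ in Theorem 1.1 is $\pi_E=\pi_E(\xi)$.** For $N=1$, the determinant condition in Lemma 3.1 is the normalization of [BH05a, §2.3].

### 3.3 The χ-data

We define tame characters $\chi_g$ of $E_g^\times$ as follows.

1. If $g$ is asymmetric, $\chi_g$ is any tame character equal to $\big(\frac{\cdot}{\mathbf u_g}\big)^{d_g}$ on units, with $\chi_{g^{-1}}$ conjugate to $\chi_g^{-1}$. Then $\chi_g\chi_{g^{-1}}(x)=\big(\frac{x/{}^gx}{\mathbf u_g}\big)^{d_g}$ for $x\in E^\times$.
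2. If $g\neq g_0$ is symmetric, then
$$\chi_g(y)=(-1)^{v(y)}\Big(\frac{y/\bar y}{\mathbf u_g}\Big)^{d_g}.$$
3. The character $\chi_{g_0}$ extends $\delta_{g_0}$ and satisfies
$$\chi_{g_0}\big(R_{g_0}(\beta)\big)=\mathfrak n(\psi_E)^{\,d_{g_0}-N}.$$

In the third case $N$ is odd. The resultant is non-zero, since $g_0$ moves $E\cap F[\beta]$. It is negated by $g_0$, so it has odd valuation, and $\delta_{g_0}$ takes the value $\delta_{g_0}(-1)=\mathfrak n(\psi_E)^2$ on its square. Hence $\chi_{g_0}$ exists and is unique.

For symmetric $g$ we have $\chi_g|_{E_{\pm g}^\times}=\delta_g$, so the $\chi_g$ are χ-data. Put
$$\mu_L=\prod_{g\in\mathcal D,\ g\in W_L}\chi_g^N|_{E^\times},\qquad \Pi_L(\xi)=\pi_L(\xi\mu_L).$$
By transport of structure, $\mu_L$ and $\tilde\eta_L$ are fixed by each element of $\Sigma$ that stabilizes $L$. Theorem 1.1 is equivalent to
$$\sigma(\Pi_F(\xi))=\mathrm{Ind}_{E/F}\,\sigma(\pi_E(\xi))\quad\text{for all regular }\xi.\tag{3.2}$$

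For symmetric $g$, and $h\in G_E$ with $R_g(h)\ne0$, define
$$\Delta_g(h)=\begin{cases}(-1)^{d_g+v(R_g(h))}&g\neq g_0,\ g\notin\Sigma,\\ -(-1)^{d_g+v(R_g(h))}&g\in\Sigma,\\ \mathfrak n(\psi_{E_{\pm g}})^{-N}\,\delta_g\big(R_g(h)/R_g(\beta)\big)&g=g_0.\end{cases}$$
For $g\in W_L$, the objects $\omega_g$, $\chi_g$ and $\Delta_g$ do not change when the base field $F$ is replaced by $L$.

## 4. Descent of characters

For $a\in C_F$, let $\mathcal U_a$ be the set of $u\in G$ such that all eigenvalues of $a^{-1}u^N$ are 1-units. It is open, closed and stable under conjugation. Choose $u_a\in P_0^\times\cap\mathcal U_a$. Then $\mathbf J_L\cap\mathcal U_a$ consists of the products $u_aj$, where $j\in J_L$ is unipotent modulo $J_L^1$.

In this section we fix $s\in C$ and $a\in C_F$, and put
$$L=F(s),\qquad x=s^Na,\qquad t(s)=\prod_{g\in\mathcal D/\pm,\ g\text{ moves }L}t_g(s).$$
Every element of $C$ has the form $x$, and $x\in C_F$ exactly when $s\in C_F$. We write $S_\xi=\sum_{\delta\in\Sigma}\xi^\delta$.

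**Lemma 4.1.** *For $u\in\mathbf J_L\cap\mathcal U_a$, we have $\mathrm{tr}\,\tilde\eta_F(su)=t(s)\,\mathrm{tr}\,\tilde\eta_L(su)$.*

*Proof.* Write $\tilde\eta_F|_{\mathbf J_L}=\tilde\eta_L\otimes\omega$. Here $\omega$ is a representation of $\mathbf J_L/C_FJ^1_L$ on the tensor product of those $\eta_g$ for which $g$ moves $L$. By (3.1), its restriction to $\mathcal T$ is the tensor product of the corresponding $\omega_g$.

Put $\varphi(u)=\mathrm{tr}\,\omega(su)/t(s)$. This is a class function, and $\varphi(u_a)=1$. By the Glauberman correspondence, as in Lemma 3.1, it restricts to a character of every $p$-subgroup. So it suffices to show that $\varphi=1$ on the transvections of $J_L/J_L^1$.

The transvections are all conjugate. Unless $J_L/J^1_L=\mathrm{GL}_2(\mathbb F_2)$, some upper triangular transvection is a product of two others, and the claim follows.

In the exceptional case, $m=2$ and $L\subset P_0$, and the cuspidal representation of $\mathrm{GL}_2(\mathbb F_2)$ is the sign character $\mathrm{sg}$. Let $U$ be the unipotent radical of the stabilizer in $G$ of $P_0\subset P$. By supercuspidality,
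$$(\tilde\eta_F\otimes\mathrm{sg})^{J\cap U}=0,\qquad(\tilde\eta_L\otimes\mathrm{sg})^{J_L\cap U}=0.$$
The element $s$ acts on the pro-$p$ group $J\cap U$ with order prime to $p$. Hence a class function has the same average over $s(J\cap U)$ as over $s(J_L\cap U)$. It follows that $\varphi\cdot\mathrm{sg}\cdot\mathrm{tr}\,\tilde\eta_L$ has average zero on $J_L\cap U$.

If $\varphi=-1$ on transvections, this gives $\tilde\eta_L^{J_L\cap U}=0$. Together with the second vanishing above, it gives $\eta_L^{J^1_L\cap U}=0$. That is impossible, because $\theta_L$ is trivial on $H_L^1\cap U$ [BH96, 10.9] and $\mathrm{Ind}_{H^1_L}^{J^1_L}\theta_L$ is a multiple of $\eta_L$. ∎

**Lemma 4.2.** *For $h\in G_E\cap s\,\mathcal U_a$,*
$$\prod_{g\text{ symmetric, moving }L}\Delta_g(h)=(-1)^{m-m_L}\,t(s)\,\frac{\mu_F(x)}{\mu_L(x)}.$$

We denote this number by $D_F$.

*Proof.* If $g$ moves $L$, then $R_g(h)\equiv(s-{}^gs)^{N^2}a^N$ modulo 1-units. So $v(R_g(h))=Nv(x)$. Recall that $N$ is odd unless $p=2$, in which case all the symbols $\big(\frac{\cdot}{\mathbf u_g}\big)$ are trivial. We compute the contribution of each $g$ to $t(s)\mu_F(x)/\mu_L(x)$.

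1. An asymmetric pair contributes $1$.
2. A symmetric $g\ne g_0$ contributes $(-1)^{d_g+Nv(x)}$.
3. For $g=g_0$ we have $t_g(s)=\mathfrak n(\psi_E)^{d_g}$. The contribution is therefore $\mathfrak n(\psi_E)^{-N}\delta_g(x^N/R_g(\beta))$. This equals $\Delta_g(h)$, because $R_g(h)\equiv2^{N^2}x^N$ and $\mathfrak n(\psi_E)=\delta_g(2)\,\mathfrak n(\psi_{E_{\pm g}})$.

Finally, $m-m_L$ is odd exactly when $\Sigma$ has an element of order 2 that moves $L$. ∎

For each $F$-embedding $\iota:L\to E$, choose $y_\iota\in G$ inducing $\iota$ by conjugation, with $y_1=1$ for the inclusion.

**Proposition 4.3.** *Let $\kappa$ be trivial or as in §2.3. For $h\in G_L\cap s\,\mathcal U_a$ elliptic regular in $G$,*
$$\Theta^\kappa_{\Pi_F(\xi)}(h)=\sum_{\iota\in\Sigma\backslash\mathrm{Hom}_F(L,E)}b_\iota\,\Theta^{\kappa\circ N_{\iota L/F}}_{\Pi_{\iota L}(\xi)}(y_\iota hy_\iota^{-1}),$$
*where the $b_\iota$ do not depend on $h$, and*
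$$b_1=D_F\,\frac{S_\xi(x)}{m_L\,\xi(x)}.$$
*Moreover, $\xi(x)^{-1}\Theta_{\Pi_L(\xi)}(h)$ does not depend on $\xi$.*

*Proof.* Write $h=su$, and suppose that the term of (2.1) indexed by $y$ is non-zero. The element $s$ lies in the closed group generated by $h$ and $C_F$. So $s'=ysy^{-1}$ lies in $\mathbf J$.

A cuspidal character of $\mathrm{GL}_m(\mathbf k_{P_0})$ vanishes unless the semisimple part of its argument is conjugate into $\mathbf k_P^\times$ [Gre55]. After conjugating by $\mathbf J$, we may therefore assume $s'\in CJ^1$. By the Schur–Zassenhaus theorem, we may then assume $s'\in C$. Thus $s'=\iota(s)$ for some $\iota$. Reduction modulo $J^1$ shows that two such elements are $\mathbf J$-conjugate exactly when they are $\Sigma$-conjugate.

Hence (2.1) is a sum, over $\iota$ modulo $\Sigma$, of sums over $(\mathbf J_{\iota L}\backslash G_{\iota L})\,y_\iota$. For $u'\in\mathbf J_L\cap\mathcal U_a$, Green's formula shows that $\xi(x)^{-1}\mathrm{tr}\,\lambda_{L,\xi}(su')$ is independent of $\xi$, and that
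$$\mathrm{tr}\,\lambda_{F,\xi}(su')=(-1)^{m-m_L}\frac{S_\xi(x)}{m_L\,\xi(x)}\,\mathrm{tr}\,\lambda_{L,\xi}(su').$$
Apply this, together with Lemmas 4.1 and 4.2, at each $\iota(s)$. ∎

The next lemma isolates the term $\iota=1$.

**Lemma 4.4.** *Let $L\subset M\subset E$ and $\Omega=G_M\cap s\,\mathcal U_a$. On the elements of $\Omega$ that are elliptic regular in $G$, the function $\Theta_{\Pi_M(\xi)}$ is not a linear combination of characters of supercuspidals of $G_M$ that do not contain $\theta_M$.*

*Proof.* Such a relation would extend by continuity to all elements of $\Omega$ that are elliptic regular in $G_M$. Write $\Pi_M(\xi)=\text{c-Ind}\,\Lambda$. Put $\phi(h)=\mathrm{tr}\,\Lambda(h^{-1})$ on the compact set $\Omega\cap\mathbf J_M$, and $\phi=0$ elsewhere.

The function $\phi$ is a supercuspidal matrix coefficient times a class function. So its non-elliptic regular orbital integrals vanish. By the Weyl integration formula and local integrability of characters [Lem96], the relation would hold for the traces of $\phi$.

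The set $\Omega\cap\mathbf J_M$ is a non-empty union of $J_M^1$-cosets. So $\phi$ acts as zero on representations that do not contain $\theta_M$. By (S3), its trace on $\Pi_M(\xi)$ is
$$\int_{\Omega\cap\mathbf J_M}\mathrm{tr}\,\Lambda(h^{-1})\,\mathrm{tr}\,\Lambda(h)\,dh .$$
The integrand is non-negative, since $\Lambda$ is a twist of a unitary representation. It is not identically zero on $su_aJ^1_M$, since $\eta_M$ is irreducible. So the trace is positive, a contradiction. ∎

## 5. Whittaker normalizations

An ordered basis $\mathfrak e$ of $P$ defines an upper triangular unipotent group $U_{\mathfrak e}$ and a character $\psi_{\mathfrak e}(u)=\psi_F(\sum u_{i,i+1})$. Call $\mathfrak e$ *adapted* if $\psi_{\mathfrak e}=\theta$ on $U_{\mathfrak e}\cap H^1$.

Put $\psi_X(u)=\psi_F(\mathrm{tr}\,X(u-1))$. For a cyclic basis $\mathfrak e=\mathfrak e(X,w)=(w,Xw,\dots,X^{n-1}w)$, we have $\psi_{\mathfrak e}=\psi_X$ on $U_{\mathfrak e}$.

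Tam computes his constants from the determinant of a cyclic basis, quoting [BH98] for the fact that it is adapted. Paškūnas and Stevens [PS08] pointed out a gap in that reference. We prove the statement we need, using a block basis similar to theirs.

**Lemma 5.1.** *Suppose that $P=F[\beta]$ is totally ramified. Then $y\,\mathfrak e(\beta,w)$ is adapted for some $y\in U^1(\mathfrak a)$.*

*Proof.* The statement does not depend on $w\neq0$. It is unchanged when $(\beta,\theta)$ is conjugated by $U^1(\mathfrak a)$. Let $\mathfrak P$ be the radical of $\mathfrak a$, and write $s_\gamma$ for a tame corestriction relative to $F[\gamma]$. We use two facts.

(a) Let $\gamma$ come from a simple stratum on $\mathfrak a$, and let $k<-k_0(\gamma)$. Let $z\in\mathfrak P^{-k}$ satisfy $s_\gamma(z)\in\mathfrak P^{1-k}$. Then some $y\in U^{-k_0(\gamma)-k}(\mathfrak a)$ satisfies $y^{-1}\gamma y\equiv\gamma+z\pmod{\mathfrak P^{1-k}}$. If $\gamma=\beta$ and $k\geq1$, we can choose $y$ to normalize $H^k$, with $\theta(yhy^{-1})=\theta(h)\psi_z(h)$ for $h\in H^k$. See [BK93, (1.4.10), (3.3.9)].

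(b) Let $Q/F$ be finite, with order $\mathfrak a_Q\subset\mathrm{End}_F(Q)$ and tame corestriction $s_Q$. A map $z$ of rank one satisfies $s_Q(z)\neq0$ and $z\in s_Q(z)\,\mathfrak a_Q$. To see this, take a linear form $l:Q\to F\subset Q$ such that $\psi_F\circ l$ has conductor $\mathfrak p_Q$. Then $l\in\mathfrak a_Q$, and $s_Q(l)$ is a unit. Every map of rank one lies in $Q^\times l\,Q^\times$.

We argue by induction on $n$, the case $n=1$ being trivial. Put $r=-k_0(\beta)\ge1$.

*Step 1: it suffices to have $\psi_{\mathfrak e}=\theta$ on $U_{\mathfrak e}\cap H^r$.* Suppose they agree on $U_{\mathfrak e}\cap H^{k+1}$, where $1\le k<r$. Their ratio is then a character of the image of $U_{\mathfrak e}\cap H^k$ in $\mathfrak P^k/\mathfrak P^{k+1}$. This image is represented by nilpotent elements, so it meets $\mathfrak p_P^k/\mathfrak p_P^{k+1}$ trivially. Hence the ratio is $\psi_z$ for some $z\in\mathfrak P^{-k}$ with $s_\beta(z)\in\mathfrak P^{1-k}$. By (a), a $U^1(\mathfrak a)$-translate of $\mathfrak e$ gives agreement on $H^k$.

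*Step 2: a block form for $\beta$.* Let $\gamma$ be a simple approximation to $\beta$ modulo $\mathfrak P^{-r}$, with $\gamma=0$ if $\beta$ is minimal. The field $Q=F[\gamma]$ is totally ramified of degree $d<n$. By [BK93, (2.2.8), (2.4.1)],
$$s_\gamma(\beta-\gamma)\equiv\alpha\pmod{\mathfrak P^{1-r}},$$
where $\alpha$ is minimal over $Q$ and generates a totally ramified extension of degree $n/d$.

Define $z_0\in\mathrm{End}_F(Q)$ by $z_0(\gamma^i)=0$ for $i<d-1$ and $z_0(\gamma^{d-1})=1$. Put $\alpha'=\alpha\,s_Q(z_0)^{-1}$, and $w_j=\alpha'^{\,j}w$ for $0\le j<n/d$. The valuations of the $w_j$ are distinct modulo $n/d$, so the decomposition $\bigoplus Qw_j$ splits the lattice chain.

Let $\mathrm{End}_F(Q)$ act diagonally on this sum. Put $b=\alpha'z_0$ and $\beta_1=\gamma+b$. By (b), we have $b\in\mathfrak P^{-r}$ and $s_\gamma(b)=\alpha$. Also
$$\beta_1\gamma^iw_j=\gamma^{i+1}w_j\quad(i<d-1),\qquad \beta_1\gamma^{d-1}w_j=\alpha'w_j+\gamma^dw_j.$$
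So $\mathfrak e(\beta_1,w)$ has the same Whittaker datum as the concatenation of the bases $(\gamma^iw_j)_{i<d}$.

By (a) for $\gamma$, we may conjugate $(\beta,\theta)$ so that $\beta\equiv\beta_1\pmod{\mathfrak P^{1-r}}$. Let $Z$ be the space of maps that kill all but the last vector of $\mathfrak e(\beta_1,w)$. By (b), $s_\beta$ maps $Z\cap\mathfrak P^{-k}$ onto $\mathfrak p_P^{-k}$. Apply (a) for $\beta$ with $k=r-1,r-2,\dots$, and pass to the limit. This conjugates $\beta$ into $\beta_1+(Z\cap\mathfrak P^{1-r})$, and then $\mathfrak e(\beta,w)=\mathfrak e(\beta_1,w)$.

*Step 3: agreement on $H^r$.* By the definition of simple characters, $\theta=\theta_\gamma\psi_b$ on $H^r(\beta)=H^r(\gamma)$, for a simple character $\theta_\gamma$ of $H^1(\gamma)$. This group has an Iwahori decomposition for $\bigoplus Qw_j$. The character $\theta_\gamma$ is trivial on the unipotent factors, and restricts on each diagonal block to one simple character $\theta_Q$ [BH96, 10.9].

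By induction, some $y\in U^1(\mathfrak a_Q)\subset U^1(\mathfrak a)$ makes $y\,\mathfrak e(\gamma,1)$ adapted to $\theta_Q$. For $\mathfrak e=y\,\mathfrak e(\beta,w)$, we obtain on $U_{\mathfrak e}\cap H^r$
$$\psi_{\mathfrak e}=\psi_{y\gamma y^{-1}}\,\psi_{yby^{-1}}=\theta_\gamma\psi_b=\theta.\qquad∎$$

Henniart and Lemaire [HL10, 4.11] proved the following. Fix $K/F$, $\kappa$, the $K$-vector space, $\Delta^2$ and a Whittaker datum. If the twisted character is formed with the intertwining operator that preserves the Whittaker functional, then the constant in (2.2) is independent of $\tau$.

**Proposition 5.2.** *Consider (2.2), with $\Theta^\kappa_\pi$ normalized by (2.1).*

1. *For $\pi=\pi_F(\xi)$, the constant $c$ does not depend on $\xi$.*
2. *Let $[K:F]=2$. There is a number $c(K/F,n)$, depending only on $K/F$, $n$ and $\psi_F$, with the following property. Whenever $m=1$ and a $U^1(\mathfrak a)$-translate of $\mathfrak e(\beta,w)$ is adapted,*
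$$c\,\Delta^2(h)=c(K/F,n)\,\kappa\big(R_K(h)/R_K(\beta)\big).$$

Part 1 is a form of the Uniform Induction Theorem of [BH10].

*Proof.* Suppose $\mathrm{Hom}_{U_{\mathfrak e}\cap\mathbf J}(\Lambda,\psi_{\mathfrak e})\neq0$. Then the Whittaker functional of $\text{c-Ind}\,\Lambda$ is an integral over $U_{\mathfrak e}$, so multiplication by $\kappa\circ\det$ preserves it. Such a basis exists by genericity. The same basis works for all $\xi$, since $\mathrm{tr}\,\lambda_{F,\xi}$ is independent of $\xi$ on unipotent elements. This proves part 1.

If $m=1$, an adapted basis has this property. Indeed $U_{\mathfrak e}\cap\mathbf J\subset J^1$, and $\eta_F$ contains every character of $(U_{\mathfrak e}\cap J^1)H^1$ that extends $\theta$.

Changing the basis by $y\in G$ multiplies the Whittaker-normalized operator by $\kappa(\det y)$. So $c$ is a universal constant times $\kappa(\det\mathfrak e(\beta,w))$, the determinant being taken in a fixed basis. Now
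$$\det\mathfrak e(X,w)=\text{const}\cdot R_K(X)\cdot N_{K/F}\det{}_K(w,Xw,\dots,X^{n/2-1}w)$$
for $X\in\mathrm{End}_K(P)$. This polynomial identity follows from the Vandermonde formula when $X$ is diagonalizable. Since $\kappa$ kills norms, part 2 follows. ∎

## 6. Comparing character identities

In this section $K\subset E$ is cyclic of prime degree over $F$. Given $s$ and $a$ as in Section 4, put
$$M=KL,\qquad \Omega=G_M\cap s\,\mathcal U_a .$$
Either $M=L$, or $M/L$ is cyclic of prime degree. Let $D_K$ be the number of Lemma 4.2 for the base field $K$.

### 6.1 Transfer factors

**Lemma 6.1.**

1. *There is a constant multiple $\Delta_{K/F}$ of $\Delta^2$ such that, for $h\in G_E$ regular in $G$,*
$$\Delta_{K/F}(h)=\prod_{g\text{ symmetric, moving }K}\Delta_g(h).$$
2. *On the elements of $\Omega$ that are regular in $G$, we have $\Delta^1_{K/F}=\Delta^1_{M/L}$ and $D_K\Delta_{K/F}=D_F\Delta_{M/L}$. If $M=L$, the factors for $M/L$ are read as $1$.*

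*Proof.* If $[K:F]$ is odd, no symmetric $g$ moves $K$, and we take $\Delta_{K/F}=1$. Let $[K:F]=2$. For $K\subset M'\subset E$ and regular $h,h'\in G_{M'}$,
$$\frac{R_K(h)}{R_K(h')}=\prod_{\{i,j\}}\frac{R_{ij}(h)}{R_{ij}(h')},\tag{6.1}$$
where the product is over unordered pairs of embeddings of $M'$ that differ on $K$.

Take $M'=E$, and group the pairs into Galois orbits. An asymmetric orbit contributes a norm from $E_g\supset K$, which $\kappa$ kills. A symmetric orbit contributes $N_{E_{\pm g}/F}(R_g(h)/R_g(h'))$. Here $\kappa\circ N_{E_{\pm g}/F}=\delta_g$, because $E_g=KE_{\pm g}$. This proves part 1.

For $h\in\Omega$, two eigenvalues lying over different embeddings of $L$ have the same valuation, and their ratio is not a 1-unit. This gives $\Delta^1_{K/F}=\Delta^1_{M/L}$.

In the quadratic case, take $M'=M$ in (6.1), with $h,h'\in\Omega$. The pairs that differ on $L$ contribute 1-units. The others give the norm from $L$ of the corresponding ratio for $M/L$. So in all cases $\Delta_{K/F}/\Delta_{M/L}$ is constant on $\Omega$. On $\Omega\cap G_E$, both $D_K\Delta_{K/F}$ and $D_F\Delta_{M/L}$ equal the product of the $\Delta_g$ over the symmetric $g$ that move $M$. ∎

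### 6.2 The first result

**Theorem 6.2.** *For every regular $\xi$, we have $\sigma(\Pi_F(\xi))=\mathrm{Ind}_{K/F}\,\sigma(\Pi_K(\xi))$. For $h\in G_K$ elliptic regular in $G$,*
$$\Theta^\kappa_{\Pi_F(\xi)}(h)=\frac{\Delta_{K/F}(h)}{\Delta^1_{K/F}(h)}\sum_{\gamma\in\mathrm{Gal}(K/F)}\Theta_{\Pi_K(\xi)^\gamma}(h).$$

*Proof.* We first treat $N=1$, and then general $N$. For each $N$ we use induction on $[E:F]$, over all base fields.

If $\gamma$ comes from $\delta\in\Sigma$, then $\Pi_K(\xi)^\gamma=\Pi_K(\xi^\delta)$. Otherwise $\gamma$ changes the endo-class, by (S2). So the conjugates of $\Pi_K(\xi)$ are distinct. By (S3) and (S4), its automorphic induction is $\Pi_F(\xi')$ for some regular $\xi'$. Thus
$$\Theta^\kappa_{\Pi_F(\xi')}=c_0\,\frac{\Delta_{K/F}}{\Delta^1_{K/F}}\sum_\gamma\Theta_{\Pi_K(\xi)^\gamma}\tag{6.2}$$
for some $c_0\neq0$. We must show that $c_0=1$ and that $\xi'$ is $\Sigma$-conjugate to $\xi$.

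*Step 1: descent.* Take $s\notin C_F$, and restrict (6.2) to $\Omega$. Put $\Delta=\Delta_{M/L}/\Delta^1_{M/L}$ and
$$\Phi=\xi(x)^{-1}\,\Delta\,\Theta_{\Pi_M(\xi)}.$$
By Proposition 4.3 over $K$, the function $\Phi$ does not depend on $\xi$. Write $\equiv$ for equality modulo the span of the functions $\Delta\Theta_\tau$, where $\tau$ is a supercuspidal of $G_M$ not containing $\theta_M$.

Apply Proposition 4.3 to the left side of (6.2). The terms with $\iota\neq1$ have endo-class different from $\mathrm{cl}(\theta_L)$, by (S2). They are therefore $\equiv0$; when $M\ne L$ this uses (2.2) for $M/L$ and (S4).

When $M\neq L$, apply the induction hypothesis for $M/L$ to the term $\iota=1$. Exactly $m_L/m_M$ of the conjugates of $\Pi_M(\xi')$ contain $\theta_M$. They are the $\Pi_M(\xi'^\delta)$ with $\delta\in\Sigma_L$, and such $\delta$ fix $x$. So, whether or not $M=L$,
$$\text{left side}\equiv m_M^{-1}D_F\,S_{\xi'}(x)\,\Phi.$$

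On the right side, consider a $\gamma$ that does not come from $\Sigma$. The proof of Proposition 4.3 over $K$ expresses its term through embeddings $M\to E$ extending $\gamma$. By (S2) and Lemma 6.1, this term is $\equiv0$. For the remaining $\gamma$, Proposition 4.3 over $K$ and Lemma 6.1 give
$$\text{right side}\equiv c_0\,m_M^{-1}D_F\,S_{\xi}(x)\,\Phi.$$
By Lemma 4.4, $\Phi\not\equiv0$. Therefore
$$S_{\xi'}(x)=c_0\,S_\xi(x)\qquad\text{for all }x\in C\smallsetminus C_F.\tag{6.3}$$

*Step 2: counting characters.* Since $m\mid f$ and $E\neq F$, we have $|\Psi|>m$. So $S_\xi$ is not a multiple of the character of $\mathrm{Ind}_{C_F}^C\xi$, and it does not vanish identically on $C\smallsetminus C_F$. Then (6.3) gives $\xi'=\xi$ on $C_F$. Hence
$$S_{\xi'}-c_0S_\xi=\frac{m(1-c_0)}{|\Psi|}\sum_{\zeta}\zeta,$$
where $\zeta$ runs over the extensions of $\xi|_{C_F}$ to $C$.

If $c_0=1$, the orbits of $\xi$ and $\xi'$ coincide and we are done. Otherwise these two orbits exhaust the extensions $\zeta$, so $|\Psi|=2m$. This leaves two cases:

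- (I) $E/F$ is unramified quadratic, $m=2$ and $q=3$;
- (II) $E/F$ is ramified quadratic.

It remains to prove $c_0=1$ in each.

*Case (I).* By Proposition 5.2, $c_0$ does not depend on $\xi$. Take $\xi$ of order 4 on $\mathbf k_E^\times$. Then $\xi|_{C_F}$ has an unramified extension, which lies in no regular orbit. So $c_0=1$.

*Case (II), with $N=1$.* Here $G=\mathrm{GL}_2(F)$. The classical rectifier [BH06, 34.4] is tame, extends $\kappa$, and takes the value $\mathfrak n(\psi_F)^{-1}$ at $(\beta-\bar\beta)/2$. So it equals $\chi_{g_0}$. Hence $\xi'=\xi$, and (6.3) gives $c_0=1$. The theorem is now proved for $N=1$.

*Case (II), with $N>1$.* Here $N$ is odd and $K=E$. By Lemma 5.1 and Proposition 5.2,
$$c_0=c(K/F,2N)\,\mathfrak n(\psi_F)^N.$$
We evaluate the constant on an essentially tame example of the same degree.

Let $F'/F$ be unramified of degree $N$, and let $z\in F'$ be a root of unity of order $q^N-1$. The element $\beta'=z\varpi^{-1}$ is minimal and generates $KF'$, which is cyclic of degree $2N$ over $F$. Its simple character is $\psi_{\beta'}$ on the whole group $U^1(\mathfrak a')$ of the associated order. So its cyclic basis is adapted.

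The only symmetric element for $KF'/F$ is $g_0$, with fixed field $F'$. The theorem for $N=1$ applies to this datum. Comparing it with Proposition 5.2 at $h=\beta'$ gives
$$c(K/F,2N)=\mathfrak n(\psi_{F'})^{-1}=\mathfrak n(\psi_F)^{-N},$$
by the Hasse–Davenport relation. Hence $c_0=1$. ∎

## 7. Rectifiers

### 7.1 The non-Galois case

In §§7.1–7.2, suppose that $E/F$ is totally ramified and $\gcd(e,q-1)=1$. Then $e$ is odd and $m=1$. We identify unramified characters of the fields between $F$ and $E$ through their values at prime elements.

The set $\mathcal D$ consists of the non-zero orbits of multiplication by $q$ on $\mathbb Z/e$. Symmetric orbits have even length, and asymmetric ones come in pairs. So the sign of this permutation, which is the Jacobi symbol $\big(\frac qe\big)$, equals $-1$ raised to the number of symmetric orbits.

Since $|\Psi|$ is odd, all the symbols $\big(\frac{x/{}^gx}{\mathbf u_g}\big)$ are trivial. Hence $\mu_F$ is unramified, and
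$$\mu_F(\varpi)=\Big(\frac qe\Big)^N,\qquad \mu_F|_{F^\times}=(\det\mathrm{Ind}_{E/F}1)^N.\tag{7.1}$$

The endo-class of $\theta$ has degree $n$. By (S3) and (S4), there is therefore a unique tame character $\nu$ with
$$\mathrm{Ind}_{E/F}\,\sigma(\pi_E(\xi))=\sigma(\Pi_F(\xi\nu)).\tag{7.2}$$
An unramified twist of $\xi$ does not change $\nu$. So we assume that $\varpi$ acts trivially on $\Lambda_E$, where $\Lambda_L=\tilde\eta_L\otimes\lambda_{L,\xi}$.

**Lemma 7.1.** *The character $\nu$ is unramified, and $\nu^N=1$.*

*Proof.* Taking determinants in (7.2) and using (7.1) gives $\nu^N|_{F^\times}=1$. So $\nu$ is unramified and $\nu^{Ne}=1$.

Choose $\rho\in\mathrm{Aut}(\mathbb C)$ that fixes the roots of unity of order prime to $e$ and inverts the $e$-th roots of unity. It fixes $\sqrt q$, so it commutes with the Langlands correspondence [Hen01].

The representation $\Lambda_E$ factors through a finite group of order prime to $e$, so $\rho$ fixes it. By the uniqueness in Lemma 3.1, $\rho$ also fixes $\Lambda_F$, and hence $\Pi_F(\xi)$. Applying $\rho$ to (7.2) gives $\nu^\rho=\nu$. As $e$ is odd, $\nu^N=1$. ∎

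### 7.2 A congruence

Let $\ell$ be a prime dividing $e$. Put $s=\varpi^{e/\ell}$, $K=F(s)$ and $n'=n/\ell$. Conjugation by $s$ has order $\ell$, and its fixed group is $G_K$.

We work over $k=\bar{\mathbb F}_\ell$. Let $\sigma(\cdot)$ also denote the semisimple Fargues–Scholze parameter of a $k$-representation. It is compatible with parabolic induction, with restriction of scalars, and with reduction modulo $\ell$ of the classical correspondence [FS21, Theorem I.9.6 and Chapter IX].

If $s^\ell$ acts trivially on a $k$-representation $\Pi$ of $G$, its Tate cohomology is the $G_K$-module
$$\mathrm T^0\Pi=\ker(1-s)/\mathrm{im}(1+s+\dots+s^{\ell-1}).$$
Feng proved the following, which was conjectured by Treumann and Venkatesh [TV16].

**Feng's theorem** [Fen23, Theorem 1.3.1]. *There is a homomorphism $\phi:\mathrm{GL}_{n'}(k)^\ell\rtimes W_F\to\mathrm{GL}_n(k)$ from the L-group of $G_K$, algebraic on $\mathrm{GL}_{n'}^\ell$, with the following property. If $\Pi$ is irreducible and $\tau$ is an irreducible subquotient of $\mathrm T^0\Pi$, then $\phi$ composed with the parameter of $\tau$ has semisimplification $\sigma(\Pi)^{(\ell)}$.*

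Here $(\ell)$ denotes the Frobenius twist of coefficients. We have absorbed into $\phi$ a fixed unramified sign coming from the choice of $\sqrt q$. By the long exact sequence, the statement extends to any $\Pi$ of finite length whose constituents share one parameter.

Cotner and Feng [CF26] apply this theorem to Yu's supercuspidals. For our application, we identify $\phi$ using only the stated property. Let $\varepsilon$ be the unramified character with value $\big(\frac q\ell\big)$.

**Lemma 7.2.** *In Feng's theorem, $\sigma(\Pi)$ is the semisimplification of $\mathrm{Ind}_{K/F}(\varepsilon^{n'}\otimes\sigma(\tau))$.*

*Proof.* Let $\mathsf Q\subset G$ and $\mathsf B\subset G_K$ be the stabilizers of a complete $K$-flag. The fixed set of $s$ in $\mathsf Q\backslash G$ is $\mathsf B\backslash G_K$, and sections supported off it have no Tate cohomology. So for representations $\Pi_i$ of $\mathrm{GL}_\ell(F)$,
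$$\mathrm T^0(\Pi_1\times\dots\times\Pi_{n'})=\mathrm{Ind}_{\mathsf B}^{G_K}\big(\delta_{\mathsf Q}^{1/2}\otimes\mathrm T^0(\Pi_1\otimes\dots\otimes\Pi_{n'})\big),\tag{7.3}$$
where the induction on the right is unnormalized.

Take any characters $\xi_1,\dots,\xi_{n'}$ of $K^\times$ that are trivial on $C\cap K$. If $\xi_i$ factors through the norm, let $\Pi_i$ be the corresponding character of $\mathrm{GL}_\ell(F)$. Otherwise let $\Pi_i$ be the reduction of the essentially tame supercuspidal attached to $\xi_i$.

In both cases $\Pi_i|_{K^\times}$ has a direct summand of $p$-power dimension on which $U^1_K$ acts by $\xi_i$. The tensor product of these summands has dimension prime to $\ell$, so its $\mathrm T^0$ is non-zero. Thus Feng's theorem applies to a constituent of a principal series whose inducing characters agree with the $\xi_i$ on $U^1_K$.

Restrict the resulting identity to wild inertia $P_F$. Let $\xi_{ij}$, for $1\le j\le\ell$, be the conjugates of $\xi_i|_{P_F}$. Taking all $\xi_i=1$ shows that $\phi$ is trivial on $P_F$. In general we obtain an equality of multisets
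$$\Big\{\prod_{i,j}\xi_{ij}^{\,w_{ij}}:\ w\text{ a weight of }\phi\Big\}=\big\{\xi_{ij}^{\,\ell}\big\}.$$

For $w\neq0$, the tuples $(\xi_i)$ with $\prod\xi_{ij}^{w_{ij}}=1$ form a subgroup of infinite index. Indeed, let $K'$ be the Galois closure of $K/F$. By class field theory, the product is the pull-back of $(\xi_i)$ to $U^1_{K'}$ along a non-trivial morphism of $F$-tori $K'^\times\to(K^\times)^{n'}$. The image of $U^1_{K'}$ is infinite, since this subgroup is Zariski dense.

No group is a finite union of subgroups of infinite index. So a suitable tuple separates any given finite set of weights. It follows that the weights of $\phi$ are $\ell$ times the coordinate characters, each occurring once.

The restriction of $\phi$ to $\mathrm{GL}_{n'}^\ell$ is therefore the sum of the Frobenius twists of the $\ell$ standard representations. The sum is direct because their central characters differ, and $W_F$ permutes the summands transitively. So the lemma holds with $\varepsilon^{n'}$ replaced by some fixed character $\chi_0$ of $W_K$.

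To find $\chi_0$, take all $\Pi_i=1$. Over $k$ we have $|\cdot|^{(\ell-1)/2}=\varepsilon$ and $(\mathrm{Ind}_{K/F}1)^{\rm ss}=\bigoplus_{j=0}^{\ell-1}|\cdot|^j$. So $\Pi_1\times\dots\times\Pi_{n'}$ has as parameter $n'$ copies of $(\mathrm{Ind}_{K/F}\,\varepsilon)^{\rm ss}$.

Since $\delta_{\mathsf Q}=\delta_{\mathsf B}^\ell$ on $\mathsf B$, the representation (7.3) has as parameter $n'$ copies of $\varepsilon^{n'+1}$. Hence
$$\mathrm{Ind}_{K/F}(\chi_0\,\varepsilon^{n'+1})^{\rm ss}\cong(\mathrm{Ind}_{K/F}\,\varepsilon)^{\rm ss}.$$
So $\chi_0\varepsilon^{n'}$ is tame. Taking determinants shows that it is trivial on $F^\times$. Since $K^\times/F^\times U^1_K$ has order $\ell$, it is trivial. ∎

**Proposition 7.3.** *In (7.2), $\nu=1$.*

*Proof.* By induction on $e$, we may assume (3.2) for $E/K$. Identify $\mathbb C$ with $\bar{\mathbb Q}_\ell$, and denote reduction by a bar.

We have $\Lambda_F|_{\mathbf J_K}=\Lambda_K\otimes\omega$, where $\omega$ is the tensor product of the $\omega_g$ for $g$ moving $K$. It is a representation of $\mathbf J_K/C_FJ_K^1=\mathcal T$. Let $\mathcal T'$ be the prime-to-$\ell$ part of $\mathcal T$, and put $Y=\omega^{\mathcal T'}$.

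Let $y\in\mathcal T'$. Each $g$ that moves $s$ also moves the $\Psi$-component of $sy$. By Lemma 3.1 and the oddness of $|\Psi|$, the trace $\mathrm{tr}\,\omega(sy)$ is a sign independent of $y$. Averaging over $\mathcal T'$ gives
$$\dim Y\equiv\mathrm{tr}(s\mid Y)=\pm1\pmod\ell .$$
So $\mathrm T^0\bar Y\neq0$, and all its $\mathcal T$-constituents are trivial.

By Mackey's formula, $\text{c-Ind}_{\mathbf J_K}^{G_K}(\bar\Lambda_K\otimes\bar Y)$ is a direct summand of $\bar\pi_F(\xi)|_{G_K}$. The element $s$ acts trivially on $\Lambda_K$. Hence $\bar\pi_K(\xi)$ occurs in $\mathrm T^0\bar\pi_F(\xi)$. Both reductions are irreducible [Vig96, III.1.1].

By (7.1), $\mu_F/\mu_K=\varepsilon^N=\varepsilon^{n'}$. Lemma 7.2 and the induction hypothesis now give
$$\bar\sigma(\Pi_F(\xi))\cong\mathrm{Ind}_{K/F}\,\bar\sigma(\Pi_K(\xi))\cong\bar\nu\otimes\bar\sigma(\Pi_F(\xi)),$$
after semisimplification.

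By (S4), this parameter is multiplicity free on $P_F$. By (7.2), inertia permutes the constituents transitively. So it remains irreducible on inertia after reduction, and Schur's lemma gives $\bar\nu=1$. By Lemma 7.1, the order of $\nu$ is a power of $p\neq\ell$. Hence $\nu=1$. ∎

### 7.3 End of the proof

*Proof of Theorem 1.1.* We prove (3.2) by induction on $[E:F]$. If $E/F$ has a cyclic subextension $K/F$ of prime degree, combine Theorem 6.2 with the induction hypothesis for $E/K$. Otherwise $E/F$ is totally ramified and $\gcd(e,q-1)=1$, and Proposition 7.3 applies. ∎

Applying the theorem over two base fields gives the rectifier for every intermediate extension.

**Corollary 7.4.** *For any field $F\subset K\subset E$ and any regular $\xi$,*
$$\mathrm{Ind}_{K/F}\,\sigma(\pi_K(\xi))=\sigma\big(\pi_F(\xi\,\mu_{K/F})\big),\qquad \mu_{K/F}=\prod_{g\text{ moving }K}\chi_g^N|_{E^\times}.$$

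Finally, we restate the theorem in terms of admissible embeddings. Suppose that $N$ is odd, so that $\{\chi_g^{-N}\}$ is again a set of χ-data. The Langlands–Shelstad construction attaches to it a monomial representation $\bar\chi:W_F\to\mathrm{GL}_{[E:F]}(\mathbb C)$, which is $\mathrm{Ind}_{E/F}\,\mu^{-1}$ by [Tam12, §4.6]. If $N$ is even, then $\mu=1$, and we let $\bar\chi$ be the permutation representation. Theorem 1.1 then reads as follows.

**Corollary 7.5.** *The admissible embedding*
$$\mathrm{GL}_N(\mathbb C)^{[E:F]}\rtimes W_F\longrightarrow\mathrm{GL}_n(\mathbb C)\times W_F,\qquad y\rtimes w\longmapsto\big(y\,(\bar\chi(w)\otimes1_N),\ w\big),$$
*carries the Langlands parameter of $\pi_E$ to that of $\pi$.*
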